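\documentclass[10pt,a4paper]{amsart}
\usepackage{amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathcal P}

\begin{document}
\title[Gaps between sums of two squares]{Gaps between sums of two squares and in their random model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the longest gaps in the random sequence which has the density and the local obstructions of the sums of two squares. Almost surely, the longest gap up to $x$ is asymptotic to $C_0(\log x)^{3/2}$, where $C_0=1.616\ldots$ is explicit and exceeds the constant predicted by independent trials. We also find the frequency of the shorter gaps. For the sums of two squares themselves, we prove unconditionally that a proportion at least $e^{-C\lambda^2}$ of the gaps exceed $\lambda\sqrt{\log x}$, uniformly for $1\le\lambda\le c(\log x/\log\log x)^{1/2}$.
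\end{abstract}
\subjclass{11B83, 11N25, 11N36.}
\keywords{Sums of two squares, Pseudo-squares, Half-dimensional sieve, Probabilistic method}
\maketitle

\section{Introduction}

The pseudo $s$-th powers of Erd\H os and R\'enyi \cite{ER} were designed to predict the behaviour of sums of $s$-th powers. Cilleruelo and Deshouillers \cite{CD} found the longest gaps in their $s$-fold sumset. For $s=2$ these have length about $(8/\pi)\log x$.

Pseudo-squares, however, satisfy no congruence conditions, and their sumset has positive density. The sequence $(t_n)_n$ of sums of two squares has density zero: by Landau's theorem, its counting function is asymptotic to
$$\frac{Kx}{\sqrt{\log x}},\qquad K=\frac1{\sqrt2}\prod_{p\equiv3\ (4)}(1-p^{-2})^{-1/2}=0.7642\ldots$$
Its longest gap up to $x$ is $O(x^{1/4})$ by Bambah and Chowla \cite{BC}. Richards \cite{R} produced gaps of length $(1/4-o(1))\log x$, and the constant was raised to $390/449$ in \cite{DEKKM}. We ask what the true size should be.

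We use the analogue of the model that Banks, Ford and Tao \cite{BFT} introduced for the primes. Let $\Omega_p$ be the set of the elements of $\Z_p$ which are not sums of two squares in $\Z_p$. Choose $\xi_p\in\Z_p$ according to Haar measure, independently for all primes $p$, and put
$$S_z=\{n\in\Z:\ n+\xi_p\notin\Omega_p\text{ for all }p\le z\},\qquad B=\{n\ge1:\ n\in S_{n^\kappa}\},$$
where $\kappa=\pi e^{-\gamma}/4$. This value of $\kappa$ gives $P(n\in B)\sim K/\sqrt{\log n}$. Moreover, each finite pattern occurs in $B$ with the product of local densities conjectured for sums of two squares (see \cite{FKR}).

\begin{theorem}\label{main}
The sequence $B=(b_n)_n$ satisfies almost surely
$$\lim_{x\to\infty}\frac{\max_{b_n\le x}(b_{n+1}-b_n)}{(\log x)^{3/2}}=C_0,\qquad C_0=\frac{\sqrt{3\pi e^{-\gamma}/2}}{K\log(2+\sqrt3)}=1.616\ldots$$
\end{theorem}

Independent trials with the same density would give $1/K=1.308\ldots$ The discrepancy is of the kind found by Granville \cite{G} in Cram\'er's model. In fact $1/C_0=Kf(3/2)$, where $f$ is the lower bound function of the half-dimensional sieve, recalled in Section 2. This function governs the shorter gaps too. Let $E(x,y)$ be the number of positive integers $m\le x$ such that $B\cap(m,m+y]=\emptyset$.

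\begin{theorem}\label{tail}
Fix $\beta\in(1/2,3/2]$ and $c>0$, with $c<C_0$ if $\beta=3/2$. For $y=c(\log x)^\beta$ we have almost surely, as $x\to\infty$,
$$E(x,y)=x\exp\left(-\Big(f\Big(\frac{2\beta}{2\beta-1}\Big)+o(1)\Big)\frac{Ky}{\sqrt{\log x}}\right).$$
\end{theorem}

Since $f<1$, the Poisson law has the wrong exponent in this whole range.

For the primes, the answer in \cite{BFT} involves an unsolved extremal sieve problem, and even its order of magnitude is tied to the question of Siegel zeros. Here the extremal problem can be solved: the lower bound of Iwaniec's sieve \cite{I} is attained by the residue classes of Richards, which Balog and Wooley \cite{BW} used to exhibit irregularities in short intervals (see also \cite{M}). From \cite{BFT} we take the plan of treating the small primes deterministically and the medium ones by a martingale.

Theorems \ref{main} and \ref{tail} concern the model only. We conjecture that they hold for $(t_n)_n$, but we do not prove this, and we do not improve the known bounds for its longest gap. A part of the argument can nevertheless be transferred to the integers, and it shows that long gaps are frequent.

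\begin{theorem}\label{real}
There are absolute constants $c,C>0$ such that, for all large $x$ and all $1\le\lambda\le c(\log x/\log\log x)^{1/2}$,
$$\#\{t_n\le x:\ t_{n+1}-t_n>\lambda\sqrt{\log x}\}\ge e^{-C\lambda^2}\,\#\{t_n\le x\}.$$
\end{theorem}

In particular, a positive proportion of the gaps exceed any given multiple of the mean gap. The analogue of this last statement for the primes is the subject of \cite{O}.

\section{Notation and general lemmas}

\subsection{Notation}
\begin{itemize}
\item[i)] We denote by $\PP$ the set of primes $p\equiv3\pmod4$, by $v_p$ the $p$-adic valuation and by $q_p$ the measure of $\Omega_p$. For $p\in\PP$, the set $\Omega_p$ consists of the elements of odd valuation, and $q_p=1/(p+1)$. We have $\Omega_2=\bigcup_{a\ge0}2^a(3+4\Z_2)$ and $q_2=1/2$. For the other primes $\Omega_p$ is empty. We say that $p$ \emph{strikes} $n$ when $n+\xi_p\in\Omega_p$. The law of $S_z$ is invariant under translation.

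\item[ii)] We put $V(z)=\prod_{p\le z}(1-q_p)$. Mertens' formula and $L(1,\chi_4)=\pi/4$ give
$$V(z)\sim K\sqrt{\kappa/\log z}.$$

\item[iii)] Let $\phi_\pm$ be the continuous functions such that $\phi_+=\kappa^{-1/2}$ and $\phi_-=0$ on $(0,1]$, and
\begin{equation}\label{phi}
\phi_\pm(u)=\phi_\pm(1)+\int_1^u\frac{\phi_\mp(t-1)}{2\sqrt{t(t-1)}}\,dt\qquad(u\ge1).
\end{equation}
Then $f(u)=\phi_-(u)/\sqrt u$ is the lower bound function of the half-dimensional sieve. It is classical that $0<f(u)<1$ for $u>1$. From \eqref{phi},
$$f(u)=\frac{\log(\sqrt u+\sqrt{u-1})}{\sqrt{\kappa u}}\qquad(1\le u\le3),$$
so that $Kf(3/2)=1/C_0$.
\end{itemize}

\subsection{Sieve lemmas}
The first lemma is Iwaniec's half-dimensional sieve (\cite{I}, \cite[Chapter 11]{FI}), applied with level $X/\log X$ and remainders bounded by $1$.

\begin{lemma}\label{half}
Fix $M\ge1$, and take $X$ consecutive terms of an arithmetic progression of difference $M$. Remove an arbitrary residue class modulo each $p\in\PP$ with $p\le w$, $p\nmid M$. If $X\to\infty$ and $u=\log X/\log w$ stays in a compact subset of $(1,\infty)$, the number of remaining terms is at least
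$$(f(u)-o(1))X\prod_{p\in\PP,\ p\le w,\ p\nmid M}(1-1/p),$$
uniformly in the progression and in the classes.
\end{lemma}

The second is the fundamental lemma, with its dependence on the dimension \cite[Lemma 6.8]{FI}.

\begin{lemma}\label{fund}
Let $\mathcal A$ be a set with $X$ elements, and let $\mathcal A_p$, $p\le z$, be subsets of it. For squarefree $d$ composed of these primes, write $|\bigcap_{p\mid d}\mathcal A_p|=g(d)X+r_d$, where $g$ is multiplicative and $0\le g(p)<1$. Assume that
$$\prod_{w\le p<w'}(1-g(p))^{-1}\le K_1\Big(\frac{\log w'}{\log w}\Big)^k\qquad(2\le w<w').$$
If $D=z^u$ with $u>9k+1$, the number of elements lying in no $\mathcal A_p$ differs from $X\prod_p(1-g(p))$ by at most
$$e^{9k-u}K_1^{10}\,X\prod_p(1-g(p))+\sum_{d<D}|r_d|.$$
\end{lemma}

\subsection{Probabilistic lemmas}
We use Azuma's inequality: a martingale whose increments are bounded in absolute value by $c_1,\dots,c_r$ decreases in total by more than $t$ with probability at most $\exp(-t^2/(2\sum c_i^2))$. The large primes are handled by the next lemma.

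\begin{lemma}\label{bins}
Let $H$ be a set with $n$ elements and $\mathcal Q$ a finite set of primes. Suppose that the primes of $\mathcal Q$ act independently, that each strikes at most one element of $H$, and that $p$ strikes any given element with probability $q_p\le1/Y<1$. Put $\theta=\prod_{p\in\mathcal Q}(1-q_p)$. Then
$$P(\text{all of $H$ is struck})\le(1-\theta)^n.$$
If $\theta(1-1/Y)^{-n}\le1$, this probability is at least $\big(1-\theta(1-1/Y)^{-n}\big)^n$.
\end{lemma}

\begin{proof}
Write $H=\{h_1,\dots,h_n\}$ and let $A_j$ be the event that $h_1,\dots,h_j$ are struck.

To condition on $h_j$ not being struck, we may resample each prime that strikes $h_j$ until it no longer does. This cannot destroy $A_{j-1}$. Hence $P(A_{j-1}\setminus A_j)\ge\theta P(A_{j-1})$, which gives the upper bound.

For the lower bound, split $A_{j-1}$ according to the least prime $p_i$ striking $h_i$, for each $i<j$. Each part is a product event: it fixes the action of the $p_i$, and it forbids the other primes to strike some of $h_1,\dots,h_{j-1}$. Conditionally on it, those other primes are independent, and each strikes $h_j$ with probability at least $q_p$. So $h_j$ escapes with conditional probability at most $\theta(1-1/Y)^{-(j-1)}$.
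\end{proof}

Since $\Omega_p\subset p\Z_p$ for odd $p$, the lemma applies whenever the elements of $H$ are pairwise incongruent modulo each prime of $\mathcal Q\subset\PP$.

\subsection{A technical lemma}
Let $\Phi_\pm(X,w)$ be the number of positive integers $\nu\le X$ with $\nu\equiv\pm1\pmod4$ and with no prime factor in $\PP\cap[1,w]$. These are the known extremal sequences of the half-dimensional sieve (cf.\ \cite{I,BW}). We recall how they are counted.

\begin{lemma}\label{Phi}
For each fixed $u_0$, uniformly for $0<u\le u_0$,
$$\Phi_\pm(X,X^{1/u})=\Big(\frac{\sqrt\kappa}{4K}\phi_\pm(u)+o(1)\Big)\frac X{\sqrt{\log X}}.$$
\end{lemma}

\begin{proof}
For $u\le1$ we have $\Phi_-=0$, while $\Phi_+$ counts the products of primes $\equiv1\pmod4$. By Landau's theorem for these integers, $\Phi_+\sim X/(4K\sqrt{\log X})$.

We now increase $u_0$ by steps of $1/2$. Sorting $\nu$ by its least prime factor in $\PP$ gives
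$$\Phi_\pm(X,w)=\Phi_\pm(X,X)+\sum_{p\in\PP,\ w<p\le X}\Phi_\mp(X/p,p-1).$$
For small fixed $\delta>0$, the primes $p>X^{1-\delta}$ contribute
$$\ll\sum_{X^{1-\delta}<p\le X}\frac{X/p}{\sqrt{\log(2X/p)}}\ll\frac{\sqrt\delta\,X}{\sqrt{\log X}}.$$
To the other terms we apply the induction hypothesis. With $t=\log X/\log p$ we have $\log(X/p)=(1-1/t)\log X$, and the weights $1/p$, $p\in\PP$, tend to the measure $dt/(2t)$. Letting $\delta\to0$, we obtain the integral in \eqref{phi}.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{tail}}

\subsection{Lemmas on one interval}
Here $y$ is an integer tending to infinity, and $N_w=|S_w\cap[1,y]|$. We put
$$T_w=\{n\in[1,y]:\ v_p(4n-1)\text{ is even for all }p\in\PP,\ p\le w\},\qquad Q=\prod_{p\in\PP,\ p\le w}p^{a_p},$$
where $p^{a_p}$ is the least power of $p$ exceeding $4y$. Following Richards, we consider the congruences
\begin{equation}\label{rich}
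4(m+\xi_p)\equiv-1\pmod{p^{a_p}}\qquad(p\in\PP,\ p\le w).
\end{equation}
They imply $v_p(m+n+\xi_p)=v_p(4n-1)$ for $1\le n\le y$. Thus, under \eqref{rich}, the elements of $(m,m+y]$ struck by no odd prime $p\le w$ are exactly those of $m+T_w$.

\begin{lemma}\label{ext}
Suppose that $u=\log y/\log w$ stays in a compact subset of $(1,\infty)$. Then
\begin{itemize}
\item[i)] $N_w\ge(f(u)-o(1))yV(w)$, uniformly for all values of the $\xi_p$;
\item[ii)] $|T_w|=(2f(u)+o(1))yV(w)$;
\item[iii)] $4y<Q\le e^{O(w)}$.
\end{itemize}
\end{lemma}

\begin{proof}
i) Fix $T$. The boundary of $\Omega_p$ is contained in $\{0\}$. So there is a modulus $M$, depending only on $T$ and composed of primes $p\le T$, with the following property: whatever the $\xi_p$ are, the classes modulo $M$ contained in $S_T$ have total density at least $(1-1/T)V(T)$. In each of these classes we remove all $n$ such that $p\mid n+\xi_p$ for some $p\in\PP\cap(T,w]$. What remains lies in $S_w$. Since $1-1/p=(1-q_p)(1-p^{-2})$ for $p\in\PP$, Lemma \ref{half} gives
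$$N_w\ge(f(u)-o(1))(1-O(1/T))yV(w),$$
and $T$ is arbitrary.

ii) We have $|T_w|=\sum_d\Phi_-(4y/d^2,w)$, where $d$ runs over the products of primes of $\PP\cap[1,w]$. The terms $d>\log y$ contribute $O(y/\log y)$. By Lemma \ref{Phi}, each other term equals $(f(u)+o(1))yV(w)/(K^2d^2)$, uniformly in $d$. Finally $\sum_dd^{-2}\to2K^2$.

iii) We have $4y<3^{a_3}\le Q\le(4yw)^{\pi(w)}$ and $\log y\ll\log w$.
\end{proof}

\begin{lemma}\label{void}
Put $\Lambda=yV(z)$, and suppose that $\log y/\log\Lambda\to u\in(1,\infty)$. Then
$$P(N_z=0)\le\exp\big(-(f(u)-o(1))\Lambda\big).$$
\end{lemma}

\begin{proof}
The hypothesis implies $z>y$ for large $y$. Fix $\varepsilon>0$ and put $w=\Lambda y^\eta$. If $\eta>0$ is small enough, then $w<y$ and Lemma \ref{ext} i) gives $N_w\ge(f(u)-\varepsilon)yV(w)$.

We reveal the $\xi_p$, $w<p\le y$, in increasing order. Each surviving integer is struck by $p$ with probability $q_p$, so $N_p/V(p)$ is a martingale. The number of integers struck by $p$ and its conditional mean both lie in $[0,2y/p]$. Hence the increments are at most $2y/(pV(y))$ in absolute value, and the squares of these bounds add up to $O(y^2\log y/w)$. By Azuma's inequality,
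$$P\big(N_y<(f(u)-2\varepsilon)yV(y)\big)\le\exp(-c_1\varepsilon^2w/\log y)\le e^{-\Lambda}$$
for large $y$, where $c_1>0$ is absolute.

Outside this event we apply Lemma \ref{bins} to $S_y\cap[1,y]$ and to the primes of $\PP\cap(y,z]$. Here $\theta=V(z)/V(y)$, so the conditional probability that $N_z=0$ is at most
$$\exp(-\theta N_y)\le\exp(-(f(u)-2\varepsilon)\Lambda).$$
As $f(u)<1$, the lemma follows.
\end{proof}

\subsection{End of the proof}
Fix $\beta\in(1/2,3/2]$ and $c>0$, and put $u=2\beta/(2\beta-1)$. Let $X=2^j$. In both parts below, the integer $y$ and the number $z$ satisfy $y\sim c(\log X)^\beta$ and $\log z\sim\kappa\log X$. Therefore
$$\Lambda=yV(z)\sim Kc(\log X)^{\beta-1/2},\qquad\frac{\log y}{\log\Lambda}\to u.$$
When $\beta=3/2$ we have $u=3/2$ and $f(u)\Lambda\sim(c/C_0)\log X$.

\medskip
\noindent\emph{Upper bound.} Take $y=\lfloor c(\log(X/2))^\beta\rfloor$ and $z=(2X)^\kappa$. Then $B\supset S_z\cap[1,2X]$. By Lemma \ref{void} and translation invariance, the expectation of $E(X,y)$ is at most $X\exp(-(f(u)-o(1))\Lambda)$. Markov's inequality and the Borel--Cantelli lemma show that, almost surely, $E(X,y)$ is at most $j^2$ times this bound for all large $j$. Since $j^2=e^{o(\Lambda)}$, we get
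\begin{equation}\label{up}
E\big(x,c(\log x)^\beta\big)\le X\exp\big(-(f(u)-o(1))\Lambda\big)\qquad(X/2<x\le X).
\end{equation}
This is the upper bound in Theorem \ref{tail}. If $\beta=3/2$ and $c>C_0$, the right side of \eqref{up} tends to $0$. Then $B$ is infinite and $b_{n+1}-b_n\le c(\log x)^{3/2}$ for all $b_n\le x$, once $x$ is large. This is the upper bound in Theorem \ref{main}.

\medskip
\noindent\emph{Lower bound.} Assume that $c<C_0$ if $\beta=3/2$, and fix a small $\varepsilon>0$. Take
$$y=\lceil c(\log4X)^\beta\rceil,\qquad z=X^\kappa,\qquad w=\Lambda/\log y,\qquad Y=(\log X)^{10}.$$
We have $B\cap(X,\infty)\subset S_z$ and $\log y/\log w\to u$. We fix arbitrary values of the $\xi_p$ with $p\le Y$. All the estimates below are uniform in these values.

\smallskip
i) \emph{The primes up to $Y$.} Let $\mathcal M_0$ be the set of the $m\in(X,2X]$ satisfying \eqref{rich}. It is an arithmetic progression of difference $Q$, and $Q=e^{o(\Lambda)}=X^{o(1)}$.

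We claim that, uniformly for $n\in T_w$,
\begin{equation}\label{prop}
\#\{m\in\mathcal M_0:\ m+n\in S_Y\}\le\Big(\frac12+o(1)\Big)\frac{V(Y)}{V(w)}|\mathcal M_0|.
\end{equation}
Split $\mathcal M_0$ into classes modulo $2^a$, with $a\ge2$ fixed. In a proportion $1/2-2^{-a}$ of them, $m+n$ is always struck by $2$. From each other class we remove the $m$ such that $v_p(m+n+\xi_p)=1$ for some $p\in\PP\cap(w,Y]$. Lemma \ref{fund} applies with
$$g(p)=(p-1)/p^2=q_p+O(p^{-3}),\qquad|r_d|\le d,\qquad D=X^{1/4}.$$
As $\log D/\log Y\to\infty$, it leaves a proportion $(1+o(1))V(Y)/V(w)$ of the class. Since $a$ is arbitrary, \eqref{prop} follows.

Put $H_m=S_Y\cap(m,m+y]$ and $n_m=|H_m|$. By \eqref{prop} and Lemma \ref{ext} ii), the mean of $n_m$ over $\mathcal M_0$ is at most $(f(u)+o(1))yV(Y)$. Hence the set
$$\mathcal M=\{m\in\mathcal M_0:\ n_m\le(f(u)+\varepsilon)yV(Y)\}$$
has at least $\varepsilon|\mathcal M_0|/3=Xe^{-o(\Lambda)}$ elements.

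\smallskip
ii) \emph{The first moment.} For $m\in\mathcal M$, let $F_m$ be the event that every element of $H_m$ is struck by a prime in $(Y,z]$. It implies $B\cap(m,m+y]=\emptyset$. Put $\theta=V(z)/V(Y)$, which tends to $0$. Lemma \ref{bins} gives
\begin{equation}\label{one}
P(F_m)=(1-\theta)^{n_m}\big(1+O(y^2/Y)\big).
\end{equation}
So the number $Z$ of events $F_m$ that occur has expectation
$$\mu\ge X\exp(-(f(u)+2\varepsilon)\Lambda).$$
By our assumption on $c$, if $\varepsilon$ is small then $\mu\ge X^\delta$ for some fixed $\delta>0$.

\smallskip
iii) \emph{The second moment.} Let $m\ne m'$ be in $\mathcal M$. Since $Q>4y$, the sets $H_m$ and $H_{m'}$ are disjoint. Call a prime of $\PP\cap(Y,z]$ \emph{bad} if it divides $m-m'+i$ for some $|i|<y$. These integers are nonzero and at most $2X$ in absolute value, so there are at most $2y\log X$ bad primes. A bad prime strikes at most two elements of $H_m\cup H_{m'}$, and it strikes at least one with probability at most $2y/Y$.

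Condition on the bad primes, and let $k$ be the number of elements they strike. Lemma \ref{bins} applies to the remaining elements and to the other primes of $\PP\cap(Y,z]$, for which $\prod(1-q_p)\ge\theta$. The conditional probability of $F_m\cap F_{m'}$ is therefore at most
$$(1-\theta)^{n_m+n_{m'}-k}\le2^k(1-\theta)^{n_m+n_{m'}}.$$
The expectation of $2^k$ is at most $(1+6y/Y)^{2y\log X}$. With \eqref{one} and $y\ll(\log X)^{3/2}$, this yields
$$P(F_m\cap F_{m'})\le P(F_m)P(F_{m'})\big(1+O((\log X)^{-6})\big).$$

By Chebyshev's inequality, $P(Z<\mu/2)\ll\mu^{-1}+(\log X)^{-6}\ll j^{-6}$. We average over the $\xi_p$ with $p\le Y$ and apply the Borel--Cantelli lemma. Almost surely, for all large $j$, at least $\frac12X\exp(-(f(u)+2\varepsilon)\Lambda)$ integers $m\in(X,2X]$ satisfy $B\cap(m,m+y]=\emptyset$.

For $2X\le x<4X$, all these $m$ are counted by $E(x,c(\log x)^\beta)$. Letting $\varepsilon\to0$ along a sequence proves Theorem \ref{tail}. For $\beta=3/2$, each such $m$ gives a gap $b_{n+1}-b_n>c(\log x)^{3/2}$ with $b_n\le x$. Letting $c$ tend to $C_0$ along sequences from both sides proves Theorem \ref{main}. \qed

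\section{Proof of Theorem \ref{real}}

\subsection{Comparison lemmas}
Let $A_0$ be a large absolute constant. We choose $A$ large in terms of $A_0$, and then the constant $c$ of the theorem small in terms of both. Put $L=\log x$ and $y=\lceil\lambda\sqrt L\rceil$. Let $R$ be an odd integer in $[A\lambda^2,A\lambda^2+2]$, and let $z=x^{1/(A_0R)}$. Then $y\le L$ and $R\le2Ac^2L/\log L$. Consequently $\log z/\log y$ exceeds any constant we wish, and
\begin{equation}\label{size}
(y+1)^R\le x^{1/10},\qquad\frac y{\sqrt{\log z}}\le2R\sqrt{A_0/A}.
\end{equation}

For an integer $m$, let $N(m)$ be the number of $h\in[1,y]$ such that $v_p(m+h)\ne1$ for all $p\in\PP\cap[1,z]$. If $N(m)=0$, there is no sum of two squares in $(m,m+y]$. Let $N^*$ be the random variable defined in the same way with $v_p(\xi_p+h)$ in place of $v_p(m+h)$. In this section, $p$ strikes $h$ if $p\in\PP$ and $v_p(\xi_p+h)=1$. This has probability $q'_p=(p-1)/p^2$.

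\begin{lemma}\label{star}
Writing $\mathbb E$ for the expectation, we have
$$P(N^*=0)\ge e^{-R/20},\qquad\mathbb E\binom{N^*}{j}\le\frac{(e^{-3}R)^j}{j!}\quad(j\ge0).$$
\end{lemma}

\begin{proof}
We apply Lemma \ref{fund} to $[1,y]$ and to the primes of $\PP$ up to a small fixed power of $y$, with $g(p)=q'_p$, $|r_d|\le d$ and $D=y^{1/4}$. It shows that, whatever the $\xi_p$ are, only $n\ll y/\sqrt{\log y}$ elements escape the primes $p\le y$.

Any $j$ of them escape the primes in $(y,z]$ with probability
$$\prod_{p\in\PP\cap(y,z]}(1-jq'_p)\le\theta^j,\qquad\text{where }\ \theta=\prod_{p\in\PP\cap(y,z]}(1-q'_p)\ll\sqrt{\frac{\log y}{\log z}}.$$
Hence $\mathbb E\binom{N^*}j\le(C_1y/\sqrt{\log z})^j/j!$, with $C_1$ absolute.

Next we use the lower bound of Lemma \ref{bins}, with the primes of $\PP\cap(y^3,z]$. The corresponding product is again $O(\sqrt{\log y/\log z})$, which is small. After enlarging $C_1$ we get $P(N^*=0)\ge\exp(-C_1y/\sqrt{\log z})$. By \eqref{size}, we have $C_1y/\sqrt{\log z}\le e^{-3}R<R/20$ when $A$ is large.
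\end{proof}

\begin{lemma}\label{comp}
For large integers $x$ and $0\le j\le R$,
$$\left|\frac1x\sum_{m\le x}\binom{N(m)}j-\mathbb E\binom{N^*}j\right|\le e^{-R}\,\mathbb E\binom{N^*}j+\binom yjx^{-1/2}.$$
\end{lemma}

\begin{proof}
Let $H\subset[1,y]$ have $j$ elements. For $p\in\PP\cap[1,z]$, let $g(p)$ be the proportion of the classes $m$ modulo $p^2$ such that $v_p(m+h)=1$ for some $h\in H$. Then $g(p)\le R/p$, and the probability that no element of $H$ is struck is $P_H=\prod_p(1-g(p))$.

We count the $m\le x$ which avoid all these classes. The primes $p\le2R$ are treated exactly, by splitting into classes modulo
$$M=\prod_{p\le2R}p^2=e^{O(R)}=x^{o(1)}.$$
For $p>2R$ we have $(1-g(p))^{-1}\le e^{2R/p}$. So in each admissible class modulo $M$, Lemma \ref{fund} applies to these primes with $k=2R$, $K_1=e^{O(R)}$ and $|r_d|\le d^2$.

Take $D=x^{1/10}$, so that $u=A_0R/10$. If $A_0$ is large, then $u>9k+1$ and $e^{9k-u}K_1^{10}\le e^{-R}$. The remainders add up to $O(MD^3)$. Hence our count differs from $xP_H$ by at most $e^{-R}xP_H+x^{1/2}$. It remains to sum over $H$.
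\end{proof}

\subsection{End of the proof}
We may assume that $x$ is an integer. As $R$ is odd, the Bonferroni inequalities give, for every integer $N\ge0$,
$$\mathbf 1_{N=0}-\binom NR\le\sum_{j=0}^R(-1)^j\binom Nj\le\mathbf 1_{N=0}.$$
We apply the second inequality to $N(m)$ and the first to $N^*$. Lemma \ref{star} gives $\mathbb E\binom{N^*}R\le e^{-2R}$ and $\sum_j\mathbb E\binom{N^*}j\le e^{R/20}$. By Lemma \ref{comp} and \eqref{size},
$$\frac1x\#\{m\le x:\ N(m)=0\}\ge e^{-R/20}-e^{-2R}-e^{-19R/20}-x^{-2/5}\ge\tfrac12e^{-R/20},$$
because $R$ is large and $R=o(L)$.

Each $m$ counted here lies in an interval $[t_n,t_{n+1})$ with $t_n\le x$ and $t_{n+1}-t_n>y$. Let $J$ be the number of these gaps. Their total length is at least $\frac12xe^{-R/20}$. Hooley \cite{H} proved that
$$\sum_{t_{n+1}\le x}(t_{n+1}-t_n)^\alpha\ll_\alpha x(\log x)^{(\alpha-1)/2}\qquad(0\le\alpha<5/3).$$
We use this with $\alpha=3/2$ and with $2x$ in place of $x$, which suffices since $t_{n+1}\le2t_n$. H\"older's inequality gives
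$$xe^{-R/20}\ll J^{1/3}\big(xL^{1/4}\big)^{2/3},\qquad\text{that is,}\qquad J\gg e^{-3R/20}\frac x{\sqrt L}.$$
As $R\le(A+2)\lambda^2$ and $\lambda\ge1$, Theorem \ref{real} now follows from Landau's theorem. \qed

\end{document}
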